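\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\tow}{tow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\clip}{clip}

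\title{Testing Mixtures of Many Discrete Distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aliakbarpour, Kumar, and Rubinfeld showed that $\Theta(\sqrt n/\eps^2)$ samples are needed to test whether a distribution on $[n]$ is a mixture of two known distributions. We solve the problem for any number $k$ of components. For $\eps$ below an absolute constant, the sample complexity is of order
\[
\min\left\{\frac{n}{\eps^2},\ \ \frac{\sqrt n}{\eps^2}+\frac{(nk)^{1/3}}{\eps^{4/3}}+\frac{k}{\eps^2\log^{(h)}k}\right\},
\]
where $\log^{(h)}$ is the $h$-fold iterated logarithm, and our upper and lower bounds both have $h=\Theta(1/\eps)$. In particular, the complexity is $\Theta((\sqrt n+\min\{n,k\})/\eps^2)$ whenever $\eps\le c/\log^*k$, and this condition on $\eps$ is necessary up to the constant $c$.

We also give testers, optimal up to logarithmic factors, for $k$ components that are available only through samples, and for a known distribution mixed with unknown $k$-flat noise.
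\end{abstract}

\section{Introduction}

Deciding whether an unknown distribution $p$ on $[n]$ equals a known one, or is $\eps$-far from it, takes $\Theta(\sqrt n/\eps^2)$ samples~\cite{Pan08,VV17}. If the test has to tolerate arbitrary noise, the cost rises to $\Omega(n/\log n)$~\cite{VV11,CJKL22}. Aliakbarpour, Kumar, and Rubinfeld~\cite{AKR19} proposed an intermediate model, in which $p$ should be a mixture of a signal and one noise distribution, in unknown proportions. They proved that such noise costs only a constant factor, whether the two components are given explicitly or by samples.

Data often has many sources. The traffic of a server, for instance, may be a blend of $k$ known kinds of users, and one would like to detect that something else has entered the blend. With $k$ components, the hypothesis under test is an arbitrary polytope of distributions with $k$ vertices. Learning a member of this polytope takes $\Theta(k/\eps^2)$ samples in the worst case. A natural guess for testing, when $k\le n$, is therefore $\Theta((\sqrt n+k)/\eps^2)$. A second guess replaces $k$ by $k/\log k$, the saving familiar from tolerant testing and entropy estimation~\cite{VV11,WY16}.

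Earlier work covers special polytopes and neighboring problems. Diakonikolas and Kane~\cite{DK16} tested histograms on $k$ given intervals, which are mixtures of $k$ disjoint uniform distributions, with the optimal $\Theta(\sqrt n/\eps^2+(nk)^{1/3}/\eps^{4/3})$ samples. Canonne, Diakonikolas, Kane, and Liu~\cite{CDKL22} treated unknown intervals, up to logarithmic factors. Blanchard, Carpentier, and Gutzeit~\cite{BCG18} studied convex hypotheses in the Gaussian model, and showed that testing an orthant is as hard as estimation up to logarithmic factors. Compton et al.~\cite{CLMQZ26} found the optimal rates for \emph{learning} a mixture of $k$ known densities. We know of no earlier characterization of the testing problem for more than two arbitrary components.

\paragraph{Main contributions.}
We determine the sample complexity for $k$ known components, for all $n$ and $k$ (Theorem~\ref{thm:main}). The first guess is always an upper bound, and it is tight up to a constant factor once $\eps\le c/\log^*k$. The second guess is false for every sufficiently small $\eps$. The first guess also fails in general: for fixed $\eps$, every polytope with $k$ vertices can be tested with $O(\sqrt n)+o(k)$ samples. The best possible saving is a $\Theta(1/\eps)$-fold iterated logarithm of $k$. We do not determine the constant in this number of iterations.

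We then turn to the other two settings of~\cite{AKR19}. We extend their closeness tester from two sampled components to $k$ (Theorem~\ref{thm:close}). For $k$-flat noise, we improve their bound $\widetilde O(\sqrt{nk}/\eps^{3.5})$ to $\widetilde O(\sqrt{nk}/\eps+(\sqrt n+k)/\eps^2)$ (Theorem~\ref{thm:flat}). These two results are tight up to logarithmic factors.

\section{Preliminaries}

Throughout, $n\ge2$ and $0<\eps\le1$. Distributions $p,q$ are \emph{$\eps$-far} if $\|p-q\|_{\ell_1}\ge\eps$. We write $\log$ for the binary logarithm, and set $\log^{(0)}x=x$ and $\log^{(h+1)}x=\max\{1,\log\log^{(h)}x\}$. The least $h$ with $\log^{(h)}x=1$ is $\log^*x$. Likewise, $\tow_0(x)=x$ and $\tow_{h+1}(x)=2^{\tow_h(x)}$.

\paragraph{Mixture testing problems.}
For distributions $q_1,\dots,q_k$ on $[n]$ and $\beta\in\R^k_{\ge0}$, let $q_\beta=\sum_j\beta_jq_j$. The set of \emph{mixtures} is $\MM=\{q_\alpha:\alpha\ge0,\ \sum_j\alpha_j=1\}$. A \emph{tester} gets samples from $p$. With probability at least $2/3$, it must accept if $p\in\MM$ and reject if $p$ is $\eps$-far from every member of $\MM$. We let $m^*(n,k,\eps)$ be the least number of samples that suffices for every choice of $k$ known components. Our results concern samples, not running time.

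\paragraph{Weighted norms.}
Our testers choose a weight $w:[n]\to[1/n,\infty)$ with $\sum_iw(i)\le4$, and work with the density $\phi=p/w$. The symbols $\int$, $\ip{\cdot,\cdot}$ and $\|\cdot\|_r$ refer to the measure $w$. Thus
\[
\|p-q\|_{\ell_1}=\|(p-q)/w\|_1\le2\|(p-q)/w\|_2.
\]
An \emph{empirical density} $\hat\phi$ is the empirical distribution of a batch of samples, divided by $w$. Let $\|\cdot\|_F$ be the Frobenius norm of an operator on $L^2(w)$. We identify a function with the operator of multiplication by it.

\begin{fact}\label{fact:var}
The covariance operator $\Gamma$ of an empirical density of $s$ samples satisfies $0\preceq\Gamma\preceq\phi/s$. Any $\Gamma$ with $0\preceq\Gamma\preceq\psi/s$ has $\|\Gamma\|_F\le\sqrt n\|\psi\|_2/s$. If $\hat\phi_1,\hat\phi_2$ are independent, with means $\phi_1,\phi_2$ and covariances $\Gamma_1,\Gamma_2$, and $M$ is an orthogonal projection, then
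\[
\Var\ip{\hat\phi_1,M\hat\phi_2}=\ip{M\phi_2,\Gamma_1M\phi_2}+\ip{M\phi_1,\Gamma_2M\phi_1}+\tr(M\Gamma_1M\Gamma_2).
\]
\end{fact}
\begin{proof}
The variable $\ip{u,\hat\phi}$ is the sample mean of $u$, so its variance is at most $\ip{u,\phi u}/s$. Next, $\|\psi\|_F^2=\sum_i\psi(i)^2\le n\|\psi\|_2^2$. The last formula follows by expanding around the means.
\end{proof}

\section{An overview of our results and techniques}

\subsection{Testing identity with many known components}

Define
\[
S_h(n,k,\eps)=\min\left\{\frac{n}{\eps^2},\ \ \frac{\sqrt n}{\eps^2}+\frac{(nk)^{1/3}}{\eps^{4/3}}+\frac{k}{\eps^2\log^{(h)}k}\right\}.
\]

\begin{theorem}\label{thm:main}
There are absolute constants $c,C,\eps_0>0$ such that, for all $n\ge2$, $k\ge1$ and $\eps\le\eps_0$,
\[
c\,S_{\lceil c/\eps\rceil}(n,k,\eps)\ \le\ m^*(n,k,\eps)\ \le\ C\,S_{\lceil C/\eps\rceil}(n,k,\eps).
\]
The upper bound holds for all $\eps\le1$.
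\end{theorem}

For $k=2$ this is the identity testing theorem of~\cite{AKR19}. Since $(nk)^{1/3}/\eps^{4/3}\le\sqrt n/\eps^2+k$, we obtain the following.

\begin{corollary}
Let $k\ge2$. We always have $m^*=O((\sqrt n+\min\{n,k\})/\eps^2)$, and this is tight for $\eps\le\min\{\eps_0,c/\log^*k\}$. In contrast, if $k\to\infty$, $\sqrt n=o(k)$ and $\eps\ge2C/\log^*k$, then $m^*=o(k/\eps^2)$.
\end{corollary}

\paragraph{Reducing to the span.}
As in~\cite{ADK15,DK16,AKR19}, we first learn and then reshape. Our learner only seeks a weight $w$ for which $\|p/w\|_2$ is small. We enlarge $w$ by Lewis's change of density~\cite{Lew78}, so that no single sample has much influence on the span of the components. A quadratic statistic then checks that $p$ is close to this span. It remains to decide whether the projection of $p$ is a nonnegative combination of the components, and $O(k/\eps^2)$ samples are enough to learn that projection.

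\paragraph{Using fewer than $k$ samples.}
Suppose all mixture weights are at most $R/k$. Then gradient descent computes the distance to such mixtures in a number of steps independent of $n$ and $k$. This makes the distance close to a polynomial of bounded degree, which can be estimated from $o(k)$ samples. (Compare the local simulation of iterative algorithms in~\cite{PR07}, and the polynomial estimators of~\cite{WY16}.) Weights above $R'/k$, for $R'$ a few exponentials larger than $R$, are so few that we can try all their values. Intermediate weights can be ignored if their total is much less than $\eps$. Among $O(1/\eps)$ consecutive ranges $(R,R']$, one has this property. This pigeonhole step, familiar from strong regularity lemmas~\cite{AFKS00}, produces the tower.

\subsection{Testing closeness with many sampled components}

\begin{theorem}\label{thm:close}
Let $k\le n$, and suppose that $q_1,\dots,q_k$ are available only through samples. There is a tester that draws
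\[
O\left(\left(\frac{n^{2/3}}{\eps^{4/3}}+\frac{\sqrt n+k}{\eps^2}\right)\log n\right)
\]
samples from each of $p,q_1,\dots,q_k$. For $\eps\le\eps_0$, every tester needs $\Omega\big(n^{2/3}/\eps^{4/3}+(\sqrt n+k/\log^{(\lceil c/\eps\rceil)}k)/\eps^2\big)$ samples from some distribution.
\end{theorem}

Here we reshape with respect to the span of the \emph{empirical} components. The true components lie close to this span, and we estimate the inner products of their residuals.

\subsection{Testing identity under $k$-flat noise}

A distribution is \emph{$k$-flat} if $[n]$ splits into at most $k$ intervals on each of which it is constant.

\begin{theorem}\label{thm:flat}
Let $k\le n$ and let $q$ be known. One can test whether $p$ is a mixture of $q$ and some $k$-flat distribution with
\[
O\left(\frac{\sqrt n}{\eps^2}+\left(\frac{\sqrt{nk}}{\eps}+\frac{k}{\eps^2}\right)\log\frac{2n}{\eps}\right)\ \text{samples.}
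\]
\end{theorem}

For uniform $q$ this is the problem of testing $k$-histograms, which has complexity $\widetilde\Theta(\sqrt{nk}/\eps+k/\eps^2+\sqrt n/\eps^2)$ by~\cite[Theorem 1]{CDKL22}. So Theorem~\ref{thm:flat} extends their sample bound to every $q$, and is tight up to logarithmic factors.

\subsection{Lower bounds}

The usual lower bounds match about $\log k$ moments in each coordinate, and lose a logarithmic factor as a result. We instead hide the answer by recursive secret sharing~\cite{Sha79} down a tree. Samples reveal a small constant fraction of the leaves, and each level exponentiates the degree of secrecy. After $O(\log^*k)$ levels the root is hidden.

The components express a linear program that decodes the tree, in the spirit of~\cite{FWK05}. We design the sharing so that this program has linear size, and so that the losses in its gap are summable over the levels. Each level uses $\Theta(\eps)$ probability mass, so there is room for $\Theta(1/\eps)$ levels.

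\section{Identity testing of mixtures of known components}\label{sec:known}

\subsection{The learner}

We maximize the likelihood with a logarithmic barrier. The multiplicative stability of this regularizer is known from online portfolio selection~\cite{LWZ18}.

\begin{lemma}\label{lem:learn}
Let $1\le m\le k$. From $m-1$ samples we can compute $\tilde q=q_\gamma$ with $\gamma_j\ge1/(2k)$ for all $j$ and $\sum_j\gamma_j\le1$, such that if $p\in\MM$ then $\E\sum_{i:p(i)>0}p(i)^2/\tilde q(i)\le6k/m$.
\end{lemma}
\begin{proof}
Discard samples that lie outside the supports of all components. For a multiset $S$ of at most $k$ points, let $\beta^S$ be the maximizer over $(0,\infty)^k$ of the strictly concave function
\[
\sum_{x\in S}\ln q_\beta(x)+\sum_j\ln\beta_j-2k\sum_j\beta_j.
\]
The learner outputs this maximizer for its sample. At $\beta=\beta^S$ we have
\begin{equation}\label{eq:stat}
\sum_{x\in S}\frac{q_j(x)}{q_\beta(x)}+\frac1{\beta_j}=2k\qquad\text{for all }j.
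\end{equation}
Hence $\beta_j\ge1/(2k)$. Multiplying by $\beta_j$ and summing gives $2k\sum_j\beta_j=|S|+k\le2k$.

Let $x\in S$ and $\gamma=\beta^{S\setminus x}$. Subtract the two instances of~\eqref{eq:stat}, multiply by $\beta_j-\gamma_j$, and sum over $j$. We get
\[
\sum_{y\in S\setminus x}\frac{(q_\beta(y)-q_\gamma(y))^2}{q_\beta(y)q_\gamma(y)}+\sum_j\frac{(\beta_j-\gamma_j)^2}{\beta_j\gamma_j}=\frac{q_\beta(x)-q_\gamma(x)}{q_\beta(x)}\le1.
\]
So $\beta_j\le3\gamma_j$ for every $j$. Now let $p=q_\alpha\in\MM$, and let $S$ consist of $m$ samples. Averaging~\eqref{eq:stat} with weights $\alpha_j$ gives $\sum_{x\in S}p(x)/q_{\beta^S}(x)\le2k$. By exchangeability,
\[
\E\sum_i\frac{p(i)^2}{\tilde q(i)}=\frac1m\E\sum_{x\in S}\frac{p(x)}{q_{\beta^{S\setminus x}}(x)}\le\frac3m\E\sum_{x\in S}\frac{p(x)}{q_{\beta^S}(x)}\le\frac{6k}m.\qedhere
\]
\end{proof}

\subsection{Reshaping the distributions}

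The next lemma is Lewis's change of density, with a prescribed floor.

\begin{lemma}\label{lem:lewis}
Let $g_1,\dots,g_d$ be distributions on $[n]$ and let $w^0$ be a positive vector. There is $w\ge w^0$ with $\sum_iw(i)\le1+\sum_iw^0(i)$ and the following property. Write the orthogonal projection of $L^2(w)$ onto the span of the $g_j/w$ as $(Pu)(i)=\sum_xK(i,x)u(x)w(x)$. Then $K(i,i)\le d$ for all $i$.
\end{lemma}
\begin{proof}
Let $b_1,\dots,b_n$ be the rows of a matrix whose columns form a basis of the span of the $g_j$. Put $H(w)=\sum_ib_ib_i^\top/w(i)$. Then $K(i,x)=b_i^\top H(w)^{-1}b_x/(w(i)w(x))$. Minimize $\ln\det H(w)+d\sum_iw(i)$ over $w\ge w^0$. The minimum exists because $H(w)\succeq H(\one)/\max_iw(i)$. The partial derivative in $w(i)$ is $d-K(i,i)$. At the minimum it is nonnegative, and it vanishes if $w(i)>w^0(i)$. Since $\sum_iw(i)K(i,i)=\tr P\le d$, the coordinates with $w(i)>w^0(i)$ have total weight at most $1$.
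\end{proof}

For the rest of this section, $w$ is obtained by applying the lemma to $q_1,\dots,q_k$ with $w^0=2\tilde q+1/n$. Then $\sum_iw(i)\le4$ and $w\ge\frac1k\sum_jq_j$. Put $f=P\phi$ and $K_x=K(\cdot,x)$. We have
\begin{equation}\label{eq:kernel}
\ip{K_x,K_y}=K(x,y),\qquad\|K_x\|_2^2\le k,\qquad|K(x,y)|\le k,\qquad f=\E_{X\sim p}K_X.
\end{equation}
For samples $X_1,\dots,X_s$, the estimate $\hat f=\frac1s\sum_tK_{X_t}$ is unbiased and has $\E\|\hat f-f\|_2^2\le k/s$.

\subsection{The testing algorithm}

\begin{lemma}\label{lem:span}
Given $B\ge1$, there is a test with $O(\sqrt{nB}/\eps^2)$ samples that behaves as follows with probability $0.99$. It passes if $\phi=f$ and $\|\phi\|_2^2\le B$. It fails if $\|\phi\|_2^2>4B$ or $\|\phi-f\|_2>\eps/16$.
\end{lemma}
\begin{proof}
Take two independent empirical densities of $s$ samples each. For $M\in\{I,I-P\}$, let $T_M=\ip{\hat\phi,M\hat\phi'}$. Its mean is $\mu_M=\|M\phi\|_2^2$. By Fact~\ref{fact:var}, its variance is at most $2\sigma\mu_M+\sigma^2$, where $\sigma=\sqrt n\|\phi\|_2/s$. Let $s$ be a large constant times $\sqrt{nB}/\eps^2$. By Chebyshev's inequality, with probability $0.99$ both statistics satisfy
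\[
|T_M-\mu_M|\le\frac{\mu_M}4+500\sigma\le\frac{\mu_M}4+\frac{\eps^2\|\phi\|_2}{2048\sqrt B}.
\]
Pass if and only if $T_I\le2B$ and $T_{I-P}\le\eps^2/1024$. Both conditions hold if $\phi=f$ and $\|\phi\|_2^2\le B$. If $\|\phi\|_2^2>4B$, then $T_I>\|\phi\|_2^2/2>2B$. If $\|\phi\|_2^2\le4B$ and $\mu_{I-P}>\eps^2/256$, then $T_{I-P}>2\eps^2/1024$.
\end{proof}

Take $B=300k/m$. If $p\in\MM$, then $\phi=f$, and $\|\phi\|_2^2\le B$ with probability $0.99$ by Lemma~\ref{lem:learn}. If $p$ is $\eps$-far from $\MM$, then it is $\eps/2$-far from every $q_\beta$ with $\beta\ge0$, because normalizing $q_\beta$ at most doubles its distance to $p$. So, except with probability $0.02$, either the test fails and $p\notin\MM$, or $\|\phi\|_2^2\le4B$ and it remains to distinguish two cases:
\begin{itemize}
\item[(Y)] $f=q_\alpha/w$ for some probability vector $\alpha$;
\item[(N)] $\|f-q_\beta/w\|_1\ge3\eps/8$ for all $\beta\ge0$.
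\end{itemize}

\begin{proposition}\label{prop:sub}
There is an absolute constant $C_1$ with the following property. If $\Lambda\ge1000/\eps$, $\|\phi\|_2^2\le\Lambda$, and $k\ge\tow_{\lceil C_1/\eps\rceil}(\Lambda)$, then $O(k/\Lambda)$ samples distinguish \textup{(Y)} from \textup{(N)} with probability $0.9$.
\end{proposition}

\begin{algorithm}[ht]
\caption{Identity tester for mixtures of $k$ known distributions.}\label{alg:main}
\begin{algorithmic}[1]
\State $\lambda\gets\log^{(\lceil C/\eps\rceil)}k$
\State $m\gets k$ if $\lambda\le2$, and otherwise $m\gets\min\{k,\lceil k/\lambda+(nk)^{1/3}/\eps^{4/3}\rceil\}$
\State Compute $\tilde q$ by Lemma~\ref{lem:learn} and $w$ by Lemma~\ref{lem:lewis}.
\State Run the test of Lemma~\ref{lem:span} with $B=300k/m$, and reject if it fails.
\If{$\lambda\le2$}
\State Compute $\hat f$ from $O(k/\eps^2)$ samples. Accept iff $\min_{\beta\ge0}\|\hat f-q_\beta/w\|_1\le\eps/8$.
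\Else
\State Decide by Proposition~\ref{prop:sub} with $\Lambda=1200\lambda/\eps$.
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Learning $p$ outright takes $O(n/\eps^2)$ samples. For the other bound we use Algorithm~\ref{alg:main}.

If $\lambda\le2$, then $\|\hat f-f\|_1\le\eps/8$ with probability $0.9$. So the algorithm is correct, and it uses $O((\sqrt n+k)/\eps^2)$ samples.

If $\lambda>2$, then $k=\tow_{\lceil C/\eps\rceil}(\lambda)$, while $4B\le\Lambda\le\tow_{O(1/\eps)}(\lambda)$. So Proposition~\ref{prop:sub} applies when $C$ is large enough. The number of samples is
\[
O\left(m+\frac{\sqrt{nk/m}}{\eps^2}+\frac k\Lambda\right)=O\left(\frac{\sqrt n}{\eps^2}+\frac{(nk)^{1/3}}{\eps^{4/3}}+\frac k\lambda\right).\qedhere
\]
\end{proof}

\subsection{Testing with fewer than $k$ samples}\label{sec:sub}

We now prove Proposition~\ref{prop:sub}, and assume its hypotheses. Give $[k]$ the uniform probability measure. Define the operator $A$ and its adjoint by
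\[
A\beta=\frac{q_\beta}{kw},\qquad(A^*y)_j=\sum_iq_j(i)y(i).
\]
Since $w\ge\frac1k\sum_jq_j$, both are contractions in $L^1$ and in $L^\infty$, and hence in every $L^r$. For $R\ge\Lambda$ and a function $g\ge0$, let
\[
\Phi_{R,g}(u)=\min_{\beta\in[0,R]^k}\|u-g-A\beta\|_1.
\]
Put $v(i)=\frac1k\E_{X\sim p}K(i,X)^2$. By~\eqref{eq:kernel}, $\int v\le1$. Finally, let $a=1/(4\Lambda)$ and $U=400e^{\Lambda^5}$. We use two lemmas, proved in Section~\ref{sec:subproofs}.

\begin{lemma}\label{lem:good}
From $\lceil k/\Lambda\rceil$ samples we can find a set $G\subseteq[n]$ such that, with probability $0.98$,
\begin{equation}\label{eq:good}
\|\one_Gf-f\|_1\le1/\Lambda\qquad\text{and}\qquad\int_Ge^{a(|f|+v)}\le U.
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:est}
For every large enough absolute constant $C_0$ the following holds. Suppose $G$ satisfies~\eqref{eq:good}. Let $R\ge\Lambda$, $R'=\tow_{C_0}(R)$, and $k\ge R'$. Let $\GG$ be a set of nonnegative functions with $\ln(2|\GG|)\le k/R'^{1/4}$. With $2k/\Lambda^2$ fresh samples we can estimate all the values $\Phi_{R,g}(f)$, $g\in\GG$, to within $5/\Lambda$, except with probability $2/\Lambda^2$.
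\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Let $L=\lceil16/\eps\rceil\le\Lambda$, $R_0=\Lambda$, and $R_{t+1}=\tow_{C_0}(R_t)$. Then $k\ge R_L$ if $C_1\ge17C_0$.

For $0\le t<L$, let $\GG_t$ consist of the functions $q_\gamma/w$, where the $\gamma_j$ are nonnegative integer multiples of $\sqrt{R_{t+1}}/k$ with sum at most $1$. With $b=\lfloor k/\sqrt{R_{t+1}}\rfloor$, we have $|\GG_t|\le\binom{k+b}b$. Hence $\ln(2|\GG_t|)\le k/R_{t+1}^{1/4}$.

Find $G$, and apply Lemma~\ref{lem:est} to each pair $(R_t,\GG_t)$. This takes $O(k/\Lambda)$ samples. With probability $0.9$, all estimates are within $5/\Lambda\le\eps/200$ of their targets. Accept if and only if some estimate is at most $\eps/4$.

In case (N), every $\Phi_{R_t,g}(f)$ is at least $3\eps/8$, so we reject.

In case (Y), there is a $t$ for which the weights $\alpha_j\in(R_t/k,R_{t+1}/k]$ have sum at most $1/L\le\eps/16$. At most $k/R_{t+1}$ weights exceed $R_{t+1}/k$. Rounding them down gives some $g\in\GG_t$, and loses mass at most $R_{t+1}^{-1/2}\le1/\Lambda$. The weights $\alpha_j\le R_t/k$ contribute $A\beta$ with $\beta\in[0,R_t]^k$. Hence $\Phi_{R_t,g}(f)\le\eps/16+1/\Lambda$, and we accept.
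\end{proof}

\subsection{Proofs for Section~\ref{sec:sub}}\label{sec:subproofs}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $V=\Lambda^5$ and $s=\lceil k/\Lambda\rceil\le k$. For each $i$, put $Z_t=K(i,X_t)/k\in[-1,1]$ for $t\le s$. Then $\E Z_t=f(i)/k$ and $\E Z_t^2=v(i)/k$. Put $i$ in $G$ if $|\sum_tZ_t|\le V$ and $\sum_tZ_t^2\le V$.

By Markov's inequality, $\Pr[i\notin G]\le(f(i)^2+2v(i))/V$. So $\E\,w([n]\setminus G)\le2\Lambda^{-4}$, and $w([n]\setminus G)\le\Lambda^{-3}$ with probability $0.99$. Since $\|f\|_2^2\le\Lambda$, the first bound follows by Cauchy--Schwarz.

Let $y_t=(\pm Z_t+Z_t^2)/4$, with the sign of $f(i)$. Since $|y_t|\le|Z_t|/2\le1/2$, we have
\[
\ln(1-y_t)\ge-y_t-y_t^2\ge\mp Z_t/4-Z_t^2/2.
\]
So $i\in G$ implies $\prod_t(1-y_t)\ge e^{-V}$. This product is nonnegative, and its mean is at most $e^{-a(|f(i)|+v(i))}$. Hence $\Pr[i\in G]\le e^{V-a(|f(i)|+v(i))}$. The integral in~\eqref{eq:good} therefore has mean at most $4e^V$, and Markov's inequality completes the proof.
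\end{proof}

The next lemma lets us handle many linear statistics at once.

\begin{lemma}\label{lem:max}
Let $\HH$ be a finite subset of the unit ball of $L^2(w)$ with $\ln(2|\HH|)\le\delta k$. If $\hat f$ is formed from $s\le k$ samples, then $\E\max_{h\in\HH}|\ip{h,\hat f-f}|\le6(k/s)(\Lambda\delta)^{1/4}$.
\end{lemma}
\begin{proof}
By symmetrization, the left side is at most $\frac2s\E\max_h|\ip{h,\xi}|$, where $\xi=\sum_t\pm K_{X_t}$ with independent random signs. For independent $X,X'\sim p$, the inequality $2\phi(x)\phi(y)\le\phi(x)^2+\phi(y)^2$ gives
\[
\E K(X,X')^2\le\sum_xw(x)\phi(x)^2\|K_x\|_2^2\le k\Lambda.
\]
So $\Sigma=\sum_tK_{X_t}\otimes K_{X_t}$ has $\E\tr\Sigma^2\le sk^2+s^2k\Lambda\le2\Lambda k^3$.

Condition on the samples, and let $E$ project onto the eigenspaces of $\Sigma$ with eigenvalues above $\theta$. The mean of $\|E\xi\|_2^2$ is $\tr(E\Sigma)\le\tr\Sigma^2/\theta$. Each $\ip{h,(I-E)\xi}$ is a sum with random signs whose squared coefficients add up to at most $\theta$. The subgaussian maximal inequality now gives
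\[
\E\max_h|\ip{h,\xi}|\le\sqrt{2\Lambda k^3/\theta}+\sqrt{2\theta\delta k}.
\]
Take $\theta=k\sqrt{\Lambda/\delta}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:est}]
Call a quantity \emph{moderate} if it is at most $\tow_{O(1)}(R)$, with an absolute implied constant. In particular, moderate bounds do not depend on $n$, $k$, or $g$. Note that $U$ and $1/a$ are moderate.

A \emph{term} is an expression in a variable $u\in\R^n$. It is built from $u$, and from known functions on $[n]$ or $[k]$ bounded by $1$, using pointwise products and the operators $A$ and $A^*$. Its degree is the number of occurrences of $u$. A \emph{polynomial} is a finite sum $F(u)=\sum_\tau c_\tau\int\tau(u)$ over terms with values in $\R^n$. Its \emph{size} is $\sum_\tau|c_\tau|$.

Substituting different functions for the occurrences of $u$ makes a term multilinear. Since $A$ and $A^*$ are contractions, induction with H\"older's inequality gives
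\begin{equation}\label{eq:holder}
\Big|\int\tau(u_1,\dots,u_d)\Big|\le4\prod_l\|u_l\|_{r_l}\qquad\text{whenever }\sum_l1/r_l\le1.
\end{equation}
Let $\rho=\Lambda^2$ and $u_0=\one_G\,\rho\sin(f/\rho)$. Since $|\rho\sin(x/\rho)-x|\le x^2/\rho$, we have $\|u_0-f\|_1\le2/\Lambda$. It therefore suffices to estimate each $\Phi_{R,g}(u_0)$ to within $3/R$. We do so in three steps, each with error $1/R$.

\medskip\noindent\textit{Step 1: on bounded functions, $\Phi_{R,g}$ is close to a polynomial.}
Let $\|u\|_\infty\le\rho$ and $z=u-\min\{g,\rho\}$. Since $A\beta\ge0$,
\[
\Phi_{R,g}(u)=\int(g-\rho)_++\min_{\beta\in[0,R]^k}\|z-A\beta\|_1.
\]
The first summand is known. Put $\eta=1/(16R)$ and $H(x)=\sqrt{x^2+\eta^2}$. The function $J(\beta)=\int H(z-A\beta)$ is convex, has a $1/\eta$-Lipschitz gradient, and is within $4\eta$ of $\|z-A\beta\|_1$. Run projected gradient descent from $\beta^0=0$:
\[
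\beta^{t+1}=\clip_{[0,R]}\big(\beta^t+\eta A^*H'(z-A\beta^t)\big).
\]
Its standard guarantee~\cite[Theorem 10.21]{Bec17} is $J(\beta^T)-\min J\le\|\beta^*\|_2^2/(2\eta T)\le R^2/(2\eta T)$, where $\beta^*$ is a minimizer. For $T=\lceil32R^4\rceil$, the value $J(\beta^T)$ is thus within $1/(2R)$ of $\min_\beta\|z-A\beta\|_1$.

Replace $H$, $H'$, and $\clip_{[0,R]}$ by Bernstein polynomials with error $\zeta=2^{-T-5}/R$ on $[-4R^2,4R^2]$. Their degrees and coefficients are moderate. The sup-norm error $e_t$ in $\beta^t$ satisfies $e_{t+1}\le2e_t+2\zeta$. By induction, all arguments stay in the interval, and $e_T\le2^{T+1}\zeta$. The final value changes by at most $4(\zeta+e_T)\le1/(2R)$.

We have composed $2T+1$ polynomials. Expanding, we get a polynomial $F_g$ of moderate degree and size such that $\int(g-\rho)_++F_g(u)$ is within $1/R$ of $\Phi_{R,g}(u)$. Let $d\ge1$ and $W_0$ be moderate bounds on this degree and size.

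\medskip\noindent\textit{Step 2: removing the sine.}
We need polynomial approximation with the weight $e^{-|x|}$. This is classical~\cite{FGR78}, and we give a direct argument. Let $\theta=a/d$. The function $\omega(t)=\frac{2\theta}\pi\ln\frac{1+t}{1-t}$ maps the unit disk into the strip $|\mathrm{Im}\,\omega|<\theta$. For real $x$, expand
\[
e^{\mathrm ix\omega(t)}=\sum_{j\ge0}P_j(x)t^j.
\]
Each $P_j$ is a polynomial of degree at most $j$. Cauchy's estimate gives $|P_j(x)|\le e^{\theta|x|}$. Since $\omega$ has nonnegative Taylor coefficients, the absolute values of the coefficients of $P_j$ sum to at most $2^je^{\omega(1/2)}$.

At $t_0=\tanh(\pi/(4\theta\rho))$ we have $\omega(t_0)=1/\rho$, and $1/(1-t_0)$ is moderate. Truncate the series at $t=t_0$ and take imaginary parts. For any $\zeta'>0$ with $1/\zeta'$ moderate, this gives a real polynomial $\Pi$, of moderate degree and coefficients, such that
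\[
|\Pi(x)-\rho\sin(x/\rho)|\le\zeta'e^{a|x|/d}\qquad\text{for all }x\in\R.
\]
Let $y=\one_Gf$ and $u_1=\one_G\Pi(y)$. By~\eqref{eq:good}, $\|u_1-u_0\|_d\le\zeta'U$. If $\zeta'U\le1$, then $\|u_0\|_d$ and $\|u_1\|_d$ are at most $5\rho$. Replacing one occurrence at a time and using~\eqref{eq:holder},
\[
|F_g(u_1)-F_g(u_0)|\le4W_0d(5\rho)^d\zeta'U.
\]
We choose $\zeta'$ to make this at most $1/R$. Now $\widetilde F_g(y)=F_g(\one_G\Pi(y))$ is a polynomial in $y$. Its degree and size are at most moderate numbers $D$ and $W$.

\medskip\noindent\textit{Step 3: estimating the polynomials.}
Draw $D$ independent batches of $s=\lceil k/(D\Lambda^2)\rceil$ samples. As $k\ge R'\ge D\Lambda^2$, this is at most $2k/\Lambda^2$ samples in total. Form $\hat f_1,\dots,\hat f_D$, and put $\hat y_l=\one_G\hat f_l$. Estimate $\widetilde F_g(y)$ by substituting $\hat y_l$ for the $l$th occurrence of $y$ in every term.

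With $Z_t$ as in the proof of Lemma~\ref{lem:good}, we have $(s/k)\hat f_l(i)=\sum_{t\le s}Z_t$. The inequality $e^x\le1+x+x^2$ for $|x|\le1$ gives
\[
\E\,e^{a(s/k)|\hat f_l(i)|}\le2e^{a(|f(i)|+v(i))}.
\]
By~\eqref{eq:good}, $\E\|\hat y_l\|_{2D}^{2D}\le2U(2D)!\,(D\Lambda^2/a)^{2D}$, and $\|y\|_{2D}^{2D}$ obeys the same bound. So there is a moderate $Y\ge1$ with $\|y\|_{2D}\le Y$ such that $\max_l\|\hat y_l\|_{2D}\le Y$ except with probability $R^{-2}$.

Replace the batches one at a time. The error of our estimate is then $\sum_{l\le D}\ip{h_{g,l},\hat f_l-f}$, where $h_{g,l}$ depends only on the batches before the $l$th. If those batches obey the bound $Y$, then $\|h_{g,l}\|_2\le4WY^D$, by~\eqref{eq:holder} with one exponent $2$ and the others $2D$.

Condition on the earlier batches, and apply Lemma~\ref{lem:max} with $\delta=R'^{-1/4}$. The expectation of the maximal error over $g\in\GG$, restricted to the event that all batches obey the bound, is at most
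\[
D\cdot4WY^D\cdot6D\Lambda^2\,(\Lambda\delta)^{1/4}.
\]
This is a moderate number times $R'^{-1/16}$, so it is at most $R^{-3}$ for large $C_0$. By Markov's inequality, all errors are at most $1/R$, except with probability $2R^{-2}$.
\end{proof}

\section{Testing mixtures of components given by samples}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:close}]
Write $q_0=p$. Let $s$ be an integer that is a large constant times $n^{2/3}/\eps^{4/3}+(\sqrt n+k)/\eps^2$. Form an empirical distribution $\tilde q_j$ from $O(s\log n)$ samples of each $q_j$. By the inequalities of Chernoff and McDiarmid, with probability $0.99$ we have, for all $j$,
\[
q_j\le2\tilde q_j+1/s,\qquad\tilde q_j\le2q_j+1/s,\qquad\|q_j-\tilde q_j\|_{\ell_2}^2\le1/s,
\]
where the first two inequalities are pointwise. Apply Lemma~\ref{lem:lewis} to $\tilde q_0,\dots,\tilde q_k$ with $w^0=\tilde q_0+1/n$. Let $\phi_j=q_j/w$, $f_j=P\phi_j$, and $r_j=\phi_j-f_j$. Since $\tilde q_j/w$ is in the range of $P$,
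\[
\|r_j\|_2^2\le\|(q_j-\tilde q_j)/w\|_2^2\le n/s.
\]

Call a probability vector $\alpha$ \emph{admissible} if $\sum_{j\ge1}\alpha_j\tilde q_j\le4\tilde q_0+3/s$ pointwise. If $p=q_\alpha$, then $\alpha$ is admissible. For every admissible $\alpha$, the function $\psi=(p+q_\alpha)/w$ is at most $\mu=10(1+n/s)$. Put $x=(1,-\alpha_1,\dots,-\alpha_k)$, so that $\sum_j|x_j|=2$ and
\begin{equation}\label{eq:split}
\|(p-q_\alpha)/w\|_2^2=\Big\|\sum_jx_jf_j\Big\|_2^2+\sum_{j,l}x_jx_l\ip{r_j,r_l}.
\end{equation}

Estimate each $f_j$ by $\hat f_j$, using $O(s\log n)$ fresh samples. One sample moves $\hat f_j$ by at most $2\sqrt{k+1}$ divided by the batch size. By McDiarmid's inequality, with probability $0.99$ all $\|\hat f_j-f_j\|_2$ are at most $\sqrt{(k+1)/s}\le\eps/100$.

Next, $\ip{\hat\phi_j,(I-P)\hat\phi'_l}$ is an unbiased estimate of $\ip{r_j,r_l}$, where $\hat\phi_j,\hat\phi'_l$ come from independent batches of $s$ samples. Let $\sigma_{jl}^2$ be its variance, and let $\hat G_{jl}$ be the median of $O(\log n)$ independent copies. The same batches serve all pairs. With probability $0.99$, $|\hat G_{jl}-\ip{r_j,r_l}|\le2\sigma_{jl}$ for all $j,l$.

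Let $\Gamma_j$ be the covariance of $\hat\phi_j$. For admissible $\alpha$, we have $\Gamma=\sum_j|x_j|\Gamma_j\preceq\psi/s$ and $\|\psi\|_2^2\le2\mu$. By Fact~\ref{fact:var},
\[
\sum_{j,l}|x_jx_l|\sigma_{jl}^2\le2\sum_l|x_l|\ip{r_l,\Gamma r_l}+\|\Gamma\|_F^2\le\frac{6n\mu}{s^2}.
\]
By Cauchy--Schwarz, $x^\top\hat Gx$ is within $4\sqrt{6n\mu}/s\le\eps^2/100$ of the last sum in~\eqref{eq:split}. This holds for all admissible $\alpha$ simultaneously.

Accept if and only if some admissible $\alpha$ has $\|\sum_jx_j\hat f_j\|_2\le\eps/50$ and $x^\top\hat Gx\le\eps^2/100$. If $p=q_\alpha$, this $\alpha$ qualifies. Conversely, if $\alpha$ qualifies, then~\eqref{eq:split} is less than $\eps^2/4$, and so $\|p-q_\alpha\|_{\ell_1}<\eps$.
\end{proof}

\section{Testing under $k$-flat noise}

We prove a bound for an arbitrary finite class.

\begin{lemma}\label{lem:finite}
Let $\CC$ be a finite set of distributions on $[n]$, and let $\ell=\ln(n|\CC|)$. Membership in $\CC$ can be tested, with success probability $0.9$, using $O(\sqrt n/\eps^2+\sqrt{n\ell\log n}/\eps+\ell/\eps^2)$ samples.
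\end{lemma}
\begin{proof}
Let $s$ be $C_2$ times the stated expression, for a large constant $C_2$. From $s$ samples, compute the empirical distribution $\tilde p$ and a likelihood maximizer $\tilde q\in\CC$. Let $w=\tilde p+\tilde q+1/n$. By the Chernoff bound, with probability $0.99$ we have $\phi\le\mu$, where $\mu=2+O(n\log n/s)$. Note that $\mu\ell/s=O(\eps^2/C_2)$.

Suppose $p\in\CC$. By a standard argument (see~\cite{WS95}), a fixed $g\in\CC$ has likelihood at least that of $p$ with probability at most
\[
\Big(\sum_i\sqrt{p(i)g(i)}\Big)^s\le\exp\big(-s\|\sqrt p-\sqrt g\|_{\ell_2}^2/2\big).
\]
So $\|\sqrt p-\sqrt{\tilde q}\|_{\ell_2}^2=O(\ell/s)$ with probability $0.99$. Then the set $\{i:p(i)>4\tilde q(i)\}$ has $p$-mass $O(\ell/s)$. It follows that $\|\phi\|_2^2=\sum_ip(i)\phi(i)\le4+O(\mu\ell/s)\le5$.

Call $g\in\CC$ \emph{admissible} if $g/w\le\mu$ and $\|g/w\|_2^2\le5$. Take two fresh empirical densities $\phi+\xi$ and $\phi+\xi'$, of $s$ samples each. For admissible $g$, put $u=\phi-g/w$ and compute $T_g=\ip{u+\xi,u+\xi'}$. We have $|u|\le\mu$ and $\E_{X\sim p}u(X)^2\le\mu\|u\|_2^2$. By Bernstein's inequality and a union bound, with probability $0.99$,
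\[
|\ip{u,\xi+\xi'}|=O\big(\|u\|_2\sqrt{\mu\ell/s}+\mu\ell/s\big)\qquad\text{for all admissible }g.
\]
By Fact~\ref{fact:var}, with probability $0.99$ we also have $|\ip{\xi,\xi'}|\le10\sqrt n\|\phi\|_2/s\le10\sqrt n(3+\|u\|_2)/s$. For large $C_2$, these bounds give $|T_g-\|u\|_2^2|\le\|u\|_2^2/2+\eps^2/100$.

Accept if and only if $T_g\le\eps^2/100$ for some admissible $g$. If $p\in\CC$, then $g=p$ qualifies. Any $g$ that qualifies has $\|p-g\|_{\ell_1}\le2\|u\|_2\le2\eps/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
There are at most $n^k$ partitions of $[n]$ into at most $k$ intervals. For each one, the distributions to be accepted are the mixtures of at most $k+1$ fixed distributions. So the property contains an $\eta$-net $\CC$ in $\ell_1$ with $\ell=O(k\log(n/\eta))$. Take $\eta=c'(\eps/n)^4$ for a small constant $c'$, and apply Lemma~\ref{lem:finite}. The tester uses fewer than $0.01/\eta$ samples, so moving $p$ to its nearest net point changes the acceptance probability by at most $0.01$. A distribution that is $\eps$-far from the property is $\eps$-far from $\CC$.
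\end{proof}

\section{Lower bounds}

The main result of this section is the following.

\begin{theorem}\label{thm:lb}
Let $\eps\le1/72$ and $h=\lfloor1/(24\eps)\rfloor-2$. For every $N$ above an absolute constant, there are $O(N\log^{(h)}N)$ known distributions, on a domain of size $O(N)$, whose mixtures cannot be tested with fewer than $\Omega(N/\eps^2)$ samples. All implied constants are absolute.
\end{theorem}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:close}]
The function $m^*$ is nondecreasing in $n$ and $k$, since we can add unused elements and repeat components. We use three known bounds, valid for $\eps$ below a constant.
\begin{itemize}
\item Testing uniformity needs $\Omega(\sqrt n/\eps^2)$ samples~\cite{Pan08}.
\item For $k\le n/2$, there is a partition of $[n]$ into $k$ intervals such that testing whether $p$ is constant on each of them needs $\Omega((nk)^{1/3}/\eps^{4/3})$ samples~\cite{DK16}.
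\item Testing equality of two sampled distributions needs $\Omega(n^{2/3}/\eps^{4/3})$ samples~\cite{CDVV14}.
\end{itemize}
Apply Theorem~\ref{thm:lb} with $N$ a small constant times $\min\{n,k/\log^{(h)}k\}$. This gives $m^*=\Omega(\min\{n,k/\log^{(h)}k\}/\eps^2)$. (If $N$ is below the constant in that theorem, use the first known bound.) The first two known bounds supply the other terms of $S_h$ when $k\le n$. When $k>n$, the middle term is dominated by the last, because $(nk)^{1/3}\le k^{2/3}=O(k/\log^{(h)}k)$. Since $h\ge\lceil c/\eps\rceil$ for small $\eps$, Theorem~\ref{thm:main} follows.

These bounds also hold for sampled components, since samples from known distributions can be simulated. Finally, let $p$ and $q_1$ be supported on $[n-1]$, and let all other components be the point mass at $n$. The distance from $p$ to $\MM$ is then $\|p-q_1\|_{\ell_1}$. So the third known bound gives the remaining term in Theorem~\ref{thm:close}.
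\end{proof}

\subsection{Sharing schemes}\label{sec:schemes}

We use secret sharing in the sense of bounded indistinguishability~\cite{BIVW16}, together with a short list of patterns that certify the secret.

\begin{definition}
A \emph{scheme} with secret alphabet $T$, share alphabet $T'$, and $b$ shares consists of a distribution $\mu_\tau$ on $T'^{\,b}$ for each $\tau\in T$, and a list of \emph{patterns}. A pattern $g$ has a secret $\tau(g)\in T$, a nonempty support $S(g)\subseteq[b]$, and a value $g(c)\in T'$ for each $c\in S(g)$. For $\tau\in T$ and $z\in T'^{\,b}$, define two numbers.
\begin{itemize}
\item $\cov(\tau,z)$ is the largest fraction of $[b]$ that can be covered by disjoint supports of patterns that have secret $\tau$ and agree with $z$ on their whole support.
\item $\agr(\tau,z)$ is the largest fraction of its support on which a pattern with secret other than $\tau$ agrees with $z$.
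\end{itemize}
The scheme has \emph{loss} $\delta$ if $\E_{z\sim\mu_\tau}[1-\cov(\tau,z)+\agr(\tau,z)]\le\delta$ for all $\tau$. It is \emph{$r$-private} if the marginal of $\mu_\tau$ on any set of at most $r$ shares does not depend on $\tau$.
\end{definition}

Let $Q=2^{12}$, and let $s_*\ge2^{13}$ be a sufficiently large constant power of two. The following lemmas are proved in Section~\ref{sec:schemeproofs}.

\begin{lemma}\label{lem:code}
There is an absolute constant $\theta>0$ such that, for every $s\ge s_*$, there is a $\theta b$-private scheme with $|T|=s$, $|T'|=Q$, $b=2^s$ shares, at most $Q^b$ patterns, and loss $2^{-10}$.
\end{lemma}

\begin{lemma}\label{lem:tag}
For powers of two $s\ge s'\ge s_*$, there is a $2^s$-private scheme with $|T|=s$, $|T'|=s'$, $b=2^{8s^2}$ shares, at most $b$ patterns, and loss $3/s'$.
\end{lemma}

\subsection{The hard instances}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
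\textit{The forest.}
Let $\psi(x)$ be the least power of two that is at least $\max\{s_*,3\log x\}$. List the values $\psi(\log N),\psi(\psi(\log N)),\dots$, stopping when the value $s_*$ has been listed or there are $h+2$ terms. Call the terms $s_L,s_{L-1},\dots,s_1$. Then $L\le1/(24\eps)$, and each term is at most half of the one before it. Since $\psi(x)\le\max\{s_*,6\log x\}$, induction gives $s_1\le s_*\log^{(h+3)}N$.

We build a forest with leaves at level $0$ and roots at level $L$. Each node $v$ has a label $\sigma_v$ in an alphabet $T_v$. This alphabet has size $Q$ at level $0$ and size $s_t$ at level $t\ge1$. Level $1$ uses the scheme of Lemma~\ref{lem:code} with $s=s_1$. Level $t\ge2$ uses the scheme of Lemma~\ref{lem:tag} with $(s,s')=(s_t,s_{t-1})$. A node at level $t$ has one child for each of the $b_t$ shares of its scheme.

One tree has at most $2^{16s_L^2}\le N$ leaves. Take enough trees that the number $N'$ of leaves lies in $[N/2,N]$. Let $\omega_v$ be the reciprocal of the number of nodes at the level of $v$.

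Fix two distinct root labels, $0$ and $1$. In the \emph{yes} experiment all roots get label $0$, and in the \emph{no} experiment they all get label $1$. Going down, each node $v$ independently draws the labels of its children from $\mu_{\sigma_v}$. Write $\cov_v$ and $\agr_v$ for the resulting values, and let
\[
\Delta=\sum_{v\text{ internal}}\omega_v(1-\cov_v+\agr_v).
\]
Then $\E\Delta\le2^{-10}+\sum_t3/s_t\le2^{-9}$. So in both experiments, $\Delta\le1/12$ with probability at least $0.97$.

\medskip\noindent\textit{A linear system.}
The rows consist of a block of $|T_v|$ rows for each node $v$, one more row for each internal node $v$, and a special row $*$. Denote the unit vectors of the last two kinds by $e_v$ and $e_*$. Let $\chi_v(\sigma)$, for $\sigma\in T_v$, be the columns of a $\pm1$ Hadamard matrix placed in the block of $v$. Let $\pi_v(\sigma)=\chi_v(\sigma)/|T_v|$. Then $\|\pi_v(\sigma)\|_{\ell_1}=1$ and $\chi_v(\sigma)\cdot\pi_v(\sigma')=\one[\sigma=\sigma']$.

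The matrix $\mathbf A$ has a column
\[
e_v-\pi_v(\tau(g))+\frac1{|S(g)|}\sum_{c\in S(g)}\pi_c(g(c))
\]
for each internal node $v$ and each pattern $g$ of its scheme. Here shares are identified with children. It also has the \emph{slack columns} $e_*$ and $e_*\pm e_i$, for every row $i\ne*$. The matrix does not depend on the labels. The right-hand side is
\[
z=\sum_{v\text{ leaf}}\omega_v\pi_v(\sigma_v)-\sum_{v\text{ root}}\omega_v\pi_v(0)+\sum_{v\text{ internal}}\omega_ve_v+\frac14e_*.
\]
It depends only on the labels of the leaves.

There are $O(N)$ rows and $O(N)$ slack columns. The levels $t\ge2$ contribute $O(N)$ columns, because each of their nodes has no more patterns than children. Each node of level $1$ contributes at most $Q^{2^{s_1}}=O(\log^{(h)}N)$ columns. So there are $O(N\log^{(h)}N)$ columns in all.

Let $\bar c$ be the vector equal to $2\omega_v/|T_v|$ on the block of $v$, to $\omega_v$ on the row of $e_v$, and to $1/4$ on row $*$. Then $|z|\le\bar c$ entrywise, and $\|\bar c\|_{\ell_1}\le6L$. Write $|\mathbf A|$ for the entrywise absolute value of $\mathbf A$.

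\medskip\noindent\textit{In the yes experiment, if $\Delta\le1/12$, then some $x\ge0$ has $\mathbf Ax=z$ and $|\mathbf A|x\le\bar c$.}
At a node $v$ of level $t$, take a family of patterns that attains $\cov_v$. Give each of them the coefficient $\omega_v|S(g)|/b_t$. Their sum is
\[
\omega_v\cov_v\,(e_v-\pi_v(\sigma_v))+\sum_{c\text{ covered}}\omega_c\pi_c(\sigma_c).
\]
If every $\cov_v$ were $1$, these vectors would telescope to $z-e_*/4$. The missing summands at $v$ have total $\ell_1$-norm $3\omega_v(1-\cov_v)$. Supply each of their entries by a slack column. This uses at most $3\Delta\le1/4$ in row $*$, and the column $e_*$ supplies the rest of that row. The block of a node $v$ receives at most $\omega_v/|T_v|$ per row in absolute value from $v$, and at most the same from its parent. Hence $|\mathbf A|x\le\bar c$.

\medskip\noindent\textit{In the no experiment, if $\Delta\le1/12$, then some $y$ has $\|y\|_\infty\le1$, $y^\top\mathbf A\le0$, and $y\cdot z\ge2/3$.}
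Take
\[
y=\sum_v\chi_v(\sigma_v)-\sum_{v\text{ internal}}\agr_ve_v-e_*.
\]
Its product with a slack column is at most $0$. Its product with the column of $(v,g)$ is the fraction of $S(g)$ on which $g$ agrees with the labels, minus $\agr_v+\one[\tau(g)=\sigma_v]$. This is also at most $0$. Since the roots have label $1$, we have $y\cdot z\ge1-\Delta-1/4\ge2/3$.

\medskip\noindent\textit{The distributions.}
The domain has two elements $(i,+)$ and $(i,-)$ for each row $i$. Each column gives a component, proportional to its positive part on the $+$ elements and its negative part on the $-$ elements. Each row $i$ gives one more component, uniform on $\{(i,+),(i,-)\}$.

Since $2\eps\|\bar c\|_{\ell_1}\le1/2$, there is a fixed probability vector $u\ge2\eps\bar c$ with $u_i\ge1/(2QN')$ on all leaf rows. Define
\[
p(i,\pm)=u_i/2\pm\eps z_i.
\]
In the yes case, use the unnormalized column components with coefficients $2\eps x$. They put mass $\eps((|\mathbf A|x)_i\pm z_i)$ on $(i,\pm)$. The remainder is nonnegative and equal on $(i,+)$ and $(i,-)$, so the row components supply it. Thus $p\in\MM$.

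In the no case, the function $(i,\pm)\mapsto\pm y_i$ is bounded by $1$ and has nonpositive mean under every component. Its mean under $p$ is $2\eps\,y\cdot z>\eps$. Thus $p$ is $\eps$-far from $\MM$.

\medskip\noindent\textit{Indistinguishability.}
Draw $\mathrm{Poi}(m)$ samples, where $m=c''N/\eps^2$ for a small constant $c''$. Given the labels, the counts are independent. Those outside the leaf blocks have a fixed law. Call a node $v$ \emph{$\gamma$-hidden} if the law of the counts at the leaves under $v$, given $\sigma_v=\sigma$, has the form $(1-\gamma)\nu+\gamma\nu_\sigma$. Here $\nu$ and $\nu_\sigma$ are distributions, and $\nu$ does not depend on $\sigma$.

Consider one leaf. For any label, the KL divergence of its counts from the law obtained with $z=0$ is at most
\[
\sum_{i\text{ in its block}}\frac{4m\eps^2z_i^2}{u_i}\le\frac{8m\eps^2}{N'}.
\]
By Pinsker's inequality, the pointwise minimum of its $Q$ laws has mass at least $1-2Q\eps\sqrt{m/N'}$. So for small $c''$, every leaf is $\gamma_0$-hidden with $\gamma_0=4^{-1/\theta}$.

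Suppose that the $b$ children of $v$ are $\gamma$-hidden, and that its scheme is $r$-private. Generate the counts by first tossing independent coins that decide which children use $\nu_\sigma$. If at most $r$ children do, the law of the outcome does not depend on $\sigma_v$. So $v$ is $\gamma'$-hidden for $\gamma'=\Pr[\mathrm{Bin}(b,\gamma)>r]$.

It follows that level $t$ is $\gamma_t$-hidden with $\gamma_t=2^{-2^{s_t}}$. For $t=1$, we have $\gamma'\le2^{b_1}\gamma_0^{\theta b_1}=\gamma_1$. For $t\ge2$, we have $2^{s_{t-1}}\ge s_t^3\ge8s_t^2+1$. Hence $b_t\gamma_{t-1}\le1/2$ and $\gamma'\le(b_t\gamma_{t-1})^{2^{s_t}}\le\gamma_t$.

There are at most $N$ roots, and $2^{s_L}\ge\log^3N$. So the laws of the counts in the two experiments are within total variation distance $N\gamma_L\le0.01$. A tester with $m/2$ samples would distinguish them with advantage at least $1/3-0.06-2\Pr[\mathrm{Poi}(m)<m/2]>0.01$. This is a contradiction.
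\end{proof}

\subsection{Proofs for Section~\ref{sec:schemes}}\label{sec:schemeproofs}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
We use cosets of a random linear code. Choose a uniform $\lceil\kappa b\rceil\times b$ matrix $G$ over $\F_Q$, and uniform vectors $z_\tau\in\F_Q^b$ for $\tau\in T$. Let $\mu_\tau$ be the law of $z_\tau+xG$ for uniform $x$. The patterns with secret $\tau$ are the words of this coset, with full support. Thus $\cov=1$.

For $\tau\ne\tau'$ and fixed $x$, the word $z_\tau-z_{\tau'}+xG$ is uniform. It has $4b/Q$ or more zeros with probability at most $(e/4)^{4b/Q}$. There are at most $s^2Q^{\kappa b+1}$ such words. So for a small constant $\kappa$, with probability $1-o(1)$, the cosets are disjoint and $\agr\le4/Q=2^{-10}$.

The probability that some set of at most $\theta b$ columns of $G$ is linearly dependent is at most $Q^{-\kappa b}\sum_{j\le\theta b}\binom bjQ^j$. This is $o(1)$ for a small constant $\theta$. If no such set is dependent, then any $\theta b$ shares are uniform. So a suitable choice exists.
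\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tag}]
We shuffle many Shamir sharings together, and obtain privacy by interpolating in the reciprocal of their number. This interpolation comes from the collision lower bound~\cite{AS04} and from Zhandry's small-range distributions~\cite{Zha12}.

Let $T=\F_s$, $r=2^s$, $M=2^{5s}$, and $B=2^{6s}$. We first place a \emph{symbol} from $[M]\times\F_s$ in each \emph{slot} $(d,c)\in\F_s\times[B]$. For $1\le j\le M$, define a distribution $F_{\tau,j}$ on such placements. Choose a uniform set of $j$ \emph{tags} from $[M]$, and an independent uniform $a_i\in\F_s$ for each tag $i$. Each slot $(d,c)$ independently picks one of these tags $i$ uniformly, and receives the symbol $(i,a_i+d\tau)$.

\medskip\noindent\textit{Privacy.}
Fix $r'\le r$ slots. The probability that equality of tags induces a given partition of them into $l$ classes is $j(j-1)\cdots(j-l+1)/j^{r'}$. Given the partition, the law of their symbols does not depend on $j$. So the marginal of $F_{\tau,j}$ on these slots is a polynomial in $1/j$ of degree at most $r$. Its constant term comes from the partition into singletons, and does not depend on $\tau$.

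Let $P$ be a polynomial of degree at most $r$ with $|P(1/j)|\le1$ for all $j\le M$. Let $\|P\|$ be its maximum absolute value on $I=[0,1/(4r^2)]$. The inequality of A.~A.~Markov gives $|P'|\le8r^4\|P\|$ on $I$. Since $M\ge16r^4$, every point of $I$ is within $1/(16r^4)$ of some $1/j\in I$ with $j\le M$. Hence $\|P\|\le1+\|P\|/2$, so $\|P\|\le2$ and
\[
|P(0)-P(1/M)|\le16r^4/M=2^{4-s}.
\]
By duality, there are reals $\lambda_1,\dots,\lambda_M$ with $\sum_j|\lambda_j|\le2^{4-s}$ such that $P(0)=P(1/M)+\sum_j\lambda_jP(1/j)$ for all $P$ of degree at most $r$. Draw the symbols from the normalization of
\[
F_{\tau,M}+\sum_j\lambda_jF_{\tau,j}+\sum_{\tau'\in T}\sum_j|\lambda_j|F_{\tau',j}.
\]
This measure is nonnegative, and its marginals on any $r$ slots do not depend on $\tau$. Except with probability $(s+1)2^{4-s}$, the draw comes from $F_{\tau,M}$.

\medskip\noindent\textit{Shares and patterns.}
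Identify the symbols with distinct vectors in $\F_{s'}^e$, where $s'^{\,e}\le2^{7s}$. Each slot produces $b/(sB)$ shares. They are the values on its symbol of all linear functionals on $\F_{s'}^e$, each repeated equally often. Distinct symbols agree on exactly a $1/s'$ fraction of these shares. Any $r$ shares depend on at most $r$ slots, so the scheme is $r$-private.

There is one pattern for each secret $\tau$, tag $i$, element $a\in\F_s$, and tuple $(c_d)_{d\in\F_s}\in[B]^s$. It prescribes the shares of the symbol $(i,a+d\tau)$ in slot $(d,c_d)$, for every $d$. The number of patterns is $s^2MB^s\le b$.

\medskip\noindent\textit{Loss.}
Suppose the draw comes from $F_{\tau,M}$. A pattern with secret $\tau'\ne\tau$ has the right symbol in slot $(d,c_d)$ only if $a+d\tau'=a_i+d\tau$. This holds for at most one $d$. Hence $\agr\le1/s+1/s'$.

Let $n_{i,d}\sim\mathrm{Bin}(B,1/M)$ count the slots $(d,\cdot)$ with tag $i$. Tag $i$ yields $\min_dn_{i,d}$ disjoint patterns that have secret $\tau$ and agree with the shares. Therefore
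\[
\E[1-\cov]\le\frac1B\sum_{i,d}\E\,|n_{i,d}-B/M|\le s\sqrt{M/B}=s2^{-s/2}.
\]
The total loss is at most $1/s+1/s'+s2^{-s/2}+(s+1)2^{5-s}\le3/s'$.
\end{proof}

\end{document}
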